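\documentclass[11pt]{article}
\usepackage{fullpage, amsmath, amssymb, amsthm, url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\ZZ{\mathbb{Z}}
\def\Qp{\mathbb{Q}_p}
\def\Cp{\mathbb{C}_p}
\def\OO{\mathcal{O}}
\def\CC{\mathcal{C}_{p,N}}
\def\WW{\mathcal{W}_N}
\def\EE{\mathcal{E}}

\title{An Elementary Proof that the Eigencurve is Proper}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diao and Liu proved that, for every prime $p$ and tame level $N$, the eigencurve satisfies the valuative criterion for properness over weight space. We give a short proof which works with $q$-expansions and modular curves, and treats all weights at once. A residue computation on one supersingular annulus shows that if the $U_p$-eigenvalue of a family vanished at the puncture, then the weight of the family would be constant.
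\end{abstract}

\section{Introduction}

Fix a prime $p$ and a positive integer $N$ prime to $p$. The eigencurve $\CC$, constructed by Coleman and Mazur \cite{CM98} and in general by Buzzard \cite{Buz07}, parametrizes the overconvergent eigenforms of tame level $N$ and finite slope. Coleman and Mazur asked whether a family of such forms over a punctured disk can acquire infinite slope at the puncture.

Buzzard and Calegari \cite{BuCa06} recast the question as a valuative criterion for properness, which they verified for $p=2$ and $N=1$. Calegari \cite{Cal08} verified it at integral weights. Diao and Liu \cite{DL16} settled the general case, using Galois representations and $p$-adic Hodge theory in families. Ye \cite{Ye20} has since given an argument along the lines of \cite{BuCa06}. Over the central part of weight space it extends Pilloni's modular sheaves into the supersingular locus by computations with the Hodge--Tate map, and over the rest it quotes the halo theorem of Ren and Zhao. The two methods have been adapted to Hilbert modular forms by Hattori \cite{Hat16} and Zhu \cite{Zhu26}.

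In this paper we give a simpler proof of the full theorem.

\begin{theorem}[Diao--Liu]\label{main}
Let $\pi:\CC\to\WW$ be the weight map. Let $D$ be the closed unit disk over a finite extension $L$ of $\Qp$, and put $D^\ast=D\setminus\{0\}$. If $h:D^\ast\to\CC$ is a morphism and $\pi\circ h$ extends to $\kappa:D\to\WW$, then $h$ extends to a morphism $\tilde h:D\to\CC$ with $\pi\circ\tilde h=\kappa$.
\end{theorem}

The inputs are the construction of the eigencurve and the Katz--Lubin theory of the canonical subgroup. We use no Galois representations, no $p$-adic Hodge theory, no sheaves of non-integral weight and no results on slopes. Unlike the earlier modular arguments, ours does not continue the eigenforms analytically or study the kernel of $U_p$, and it needs no case distinction on the weight.

Here is the plan. Let $f$ be the family of $q$-expansions given by $h$, and let $\alpha$ be its $U_p$-eigenvalue. In \S2 we reduce the theorem to the assertion $\alpha(0)\neq0$. Suppose that $\alpha(0)=0$. In \S3 we expand $f$ in the coordinate $T$ of $D$ and write it as $yHE^k$. Here $y$ does not depend on $T$, the Taylor coefficients of $H$ are overconvergent meromorphic functions, $E$ is the modular form $\Delta(q)^p/\Delta(q^p)$, and $k=k(T)$ is proportional to the weight. We then consider the identity
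\[
p^j\alpha^jf(q)=\sum_{a\bmod p^j}f(\zeta^aq^{1/p^j}),\qquad \zeta=e^{2\pi i/p^j}.
\]
For large $j$, the translates of $H$ on the right are meromorphic far into the supersingular locus. The translates of $\log E$ are obstructed by residues on the supersingular annuli, which we compute in \S4. In \S5 a lemma of differential algebra turns these residues into a derivation, which plays the role of monodromy around an annulus. In \S6 we apply this derivation to the identity above and read off one coefficient. The result is that
\[
\alpha^m\ \text{ divides }\ k-k(0)\ \text{ in }\Cp[[T]]\quad\text{for every }m\geq1.
\]
So the weight is constant, and this quickly gives a contradiction.

Several ingredients are borrowed. The reduction in \S2 is standard; compare \cite{DL16} and \cite{Zhu26}. The passage from the boundary circle to the disk in \S3, and the use of $E$ when $p=2$, come from \cite{BuCa06}. The idea of taking Taylor expansions at the puncture, after dividing by a $p$-adic power of a classical form, is due to Calegari \cite{Cal08}, whose argument is the closest to ours. The results of \S5 are a form of the Kolchin--Ostrowski theorem \cite{Kol68}. What appears to be new is the use of residues to obtain the divisibility above.

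\subsection*{Notations}
The valuation $v_p$ on $\Cp$ satisfies $v_p(p)=1$. We embed $\overline{\mathbb{Q}}$ in $\mathbb{C}$ and in $\Cp$, and regard modular curves as rigid spaces over $\Cp$. The affinoid space of an affinoid algebra $R$ is $M(R)$. Put $\mathbf{p}=p$ if $p$ is odd and $\mathbf{p}=4$ if $p=2$. On $q$-series we have the operators $U(\sum c_nq^n)=\sum c_{pn}q^n$ and $V(\sum c_nq^n)=\sum c_nq^{pn}$. With $\Delta=q\prod(1-q^n)^{24}$, we set
\[
t=\Delta(q^p)/\Delta(q),\qquad E=\Delta(q)^p/\Delta(q^p)\in1+pq\ZZ[[q]].
\]
These have level $\Gamma_0(p)$ and weights $0$ and $12(p-1)$. They have no zeros or poles away from the cusps, and they satisfy
\begin{equation}\label{eq:EVE}
E/VE=Vt/t^p.
\end{equation}

\section{The eigencurve $\CC$}

We recall what we need from \cite{Kat73}, \cite{CM98} and \cite[\S\S5--7]{Buz07}.

Choose a multiple $N'\geq5$ of $N$ which is prime to $p$, and let $X$ be the compact modular curve of level $\Gamma_1(N')\cap\Gamma_0(p)$. Let $\delta:X\to[0,1]$ be the function called $v$ in \cite[\S4]{Buz03}. It is $0$ on the component of the ordinary locus containing the cusp $\infty$, and $1$ on the other component. The supersingular locus $0<\delta<1$ is a disjoint union of open annuli, each with a coordinate $z$ such that $v_p(z)=\delta$.

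For rational $0\leq v<1$, the locus $X(v)=\{\delta\leq v\}$ is a smooth connected affinoid. We identify functions on it with their $q$-expansions at $\infty$. The supremum norm on $X(0)$ is the supremum of the absolute values of the $q$-expansion coefficients. For $0<v<p/(p+1)$ there are continuous maps
\[
V:\OO(X(v))\to\OO(X(v/p)),\qquad U:\OO(X(v/p))\to\OO(X(v))
\]
with $UV=1$, and $U$ is compact on $\OO(X(v))$. For a reduced affinoid algebra $R$, we call an element of $R[[q]]$ an \emph{overconvergent function} if it lies in $\OO(X(v)\times M(R))$ for some $v>0$.

The weight space $\WW$ is a finite union of open unit disks. Each has the coordinate $w$ which sends a character $\chi$ to $\chi(1+\mathbf{p})-1$. Let
\[
\EE\in1+wq\,\ZZ_p[[w]][[q]]
\]
be the Eisenstein family. At the character $x\mapsto x^{12(p-1)n}$, for $n\geq1$, it specializes to a classical form of level $\Gamma_0(p)$ and weight $12(p-1)n$. Over every closed disk $|w|\leq\rho<1$, the ratio $\EE/V\EE$ is an overconvergent function (\cite[Proposition 2.2.7]{CM98}, \cite[\S6]{Buz07}); this is the fact that allows one to define $U_p$ in families. By definition, a family of overconvergent forms is a series $\EE g$, where $g$ is an overconvergent function of level $\Gamma_1(N\mathbf{p})$ on which the diamond operators act by a character. All that we retain from this is that $g^{2(p-1)}$ is an overconvergent function in the above sense.

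The eigencurve has the following properties by construction.\footnote{There is also a construction inside a space of pseudo-representations. It gives the same reduced space (see \cite[Chapter 7]{CM98}), and Theorem \ref{main} depends only on the reduced space.}
\begin{enumerate}
\item[(C1)] It is admissibly covered by affinoids $M(\mathbb{T})$. Here $\mathbb{T}$ is the Hecke algebra of a finite projective direct summand $\mathcal{M}$ of a Banach module of families of overconvergent forms over an affinoid in $\WW$. Each point $x\in M(\mathbb{T})$ is the system of eigenvalues of a nonzero form in the fiber of $\mathcal{M}$ at $\pi(x)$.
\item[(C2)] The Hecke operators $T_n$, with $T_l=U_l$ for $l\mid pN$, define functions $\lambda_n$ on $\CC$. They satisfy $\lambda_1=1$, $\lambda_{pn}=\lambda_p\lambda_n$ and $|\lambda_n|\leq1$.
\item[(C3)] The map $(\pi,\lambda_p^{-1}):\CC\to\WW\times\mathbb{G}_m$ is finite. At a point of weight $\chi$, the value of $\lambda_p^{-1}$ is a zero of the Fredholm series of $U_p$ in weight $\chi$, which is a nonzero entire function.
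\end{enumerate}

\begin{lemma}\label{lem:bounded}
Every bounded function on $D^\ast$ lies in $\OO(D)$.
\end{lemma}
\begin{proof}
If $\sum_{i\in\ZZ}c_iT^i$ is bounded by $c$, then $|c_i|p^{-ni}\leq c$ for all $n\geq0$. Hence $c_i=0$ for $i<0$.
\end{proof}

By (C2) and the lemma, we may put
\[
\alpha=h^\ast\lambda_p\in\OO(D),\qquad f=\sum_{n\geq1}h^\ast(\lambda_n)q^n\in\OO(D)[[q]].
\]
Then $f=q+\cdots$, $Uf=\alpha f$, and $\alpha$ has no zero on $D^\ast$.

\begin{prop}\label{prop:reduction}
If $\alpha(0)\neq0$, then the conclusion of Theorem \ref{main} holds.
\end{prop}
\begin{proof}
Pull back the finite map of (C3) along $(\kappa,\alpha^{-1}):D\to\WW\times\mathbb{G}_m$. We obtain $M(R)\to D$ with $R$ finite over $\OO(D)$, and $h$ gives a map of $\OO(D)$-algebras $R\to\OO(D^\ast)$. The functions in its image are integral over $\OO(D)$, hence bounded, hence in $\OO(D)$. The resulting map $D\to M(R)\to\CC$ is $\tilde h$.
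\end{proof}

\section{The family at the puncture}

Put
\[
k=\frac{\log(1+w)}{12(p-1)\log(1+\mathbf{p})}.
\]
This is an analytic function on $|w|<1$, with value $n$ at the character $x\mapsto x^{12(p-1)n}$. We write $E^k$ for the formal $q$-series $\exp(k\log E)$. Near the center of weight space, Coleman compared $\EE$ with the powers of a single classical form \cite[Corollary B4.5.2]{Col97}. After taking logarithms, such a comparison holds everywhere.

\begin{lemma}\label{lem:eisenstein}
Over any closed disk $B=\{|w|\leq\rho\}$ with $|p|\leq\rho<1$, the series $\gamma=\log\EE-k\log E$ is an overconvergent function.
\end{lemma}
\begin{proof}
Suppose that $F\in1+qR[[q]]$ is an overconvergent function and that the coefficients of $F-1$ are bounded by $\rho$. The affinoid $|F-1|\geq1$ does not meet $X(0)\times M(R)$, so it does not meet $X(v)\times M(R)$ for small $v>0$. Thus $\log F$ is an overconvergent function. In particular
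\[
\beta=(1-V)\gamma=\log(\EE/V\EE)-k\log(E/VE)
\]
lies in $\OO(X(v/p)\times B)$ for some $0<v<p/(p+1)$.

The image $I$ of $1-V:\OO(X(v))\to\OO(X(v/p))$ is closed. Indeed, since $U$ is compact, $U(1-V)=U-1$ is invertible on a closed subspace of finite codimension \cite{Ser62}, and so $1-V$ is bounded below on that subspace.

Let $w\in B$ correspond to $x\mapsto x^{12(p-1)n}$ with $n\geq1$. Then $\gamma(w)=\log(\EE(w)/E^n)$ is overconvergent by the first paragraph. Repeated use of $\gamma(w)=U\gamma(w)-U\beta(w)$ shows that it lies in $\OO(X(v))$, so $\beta(w)\in I$. Thus $\beta$ modulo $I$ is a convergent power series on $B$, with coefficients in a Banach space, which has infinitely many zeros. It is therefore zero. By the open mapping theorem, $\beta=(1-V)\tilde\gamma$ for some $\tilde\gamma\in\OO(X(v)\times B)$. The $q$-series $\gamma-\tilde\gamma$ is fixed by $V$, so it lies in $\OO(B)$.
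\end{proof}

\emph{For the rest of the paper we suppose that $\alpha(0)=0$, and we seek a contradiction.} We may extend scalars to $\Cp$, and shrink and rescale $D$ so that $|\alpha|<1$ on $D$. We pull back $w$, $k$, $\EE$ and $\gamma$ along $\kappa$. Taking Taylor expansions at $0$, we regard $\OO(D)[[q]]$ as a subring of $\Cp((q))[[T]]$. Let $K_v\subset\Cp((q))$ be the fraction field of $\OO(X(v))$.

\begin{prop}\label{prop:factor}
For some $v>0$ we have $f=yHE^k$, where $H\in K_v[[T]]$, $y\in\Cp((q))^\times$, and $dy/y$ is a meromorphic differential on $X(v)$.
\end{prop}
\begin{proof}
Put $g=f/\EE$ and $e=2(p-1)$. We first show that $g^e$ is an overconvergent function over the circle $S=\{|T|=1\}\subset D^\ast$.

Let $x\in S$. An eigenform with eigenvalues $h(x)$ has constant term zero, because $\alpha(x)\neq1$, and so it is a multiple of $f(x)$. By (C1), we can therefore cover $S$ by finitely many affinoids $M(R)$, over each of which there are families of overconvergent forms $F_1,\dots,F_d$ with the following property: at every $x\in M(R)$, the series $F_i(x)$ are linearly independent and their span contains $f(x)$. After refining the cover, some $d\times d$ minor of the matrix of $q$-expansion coefficients of the $F_i$ is a unit in $R$. Cramer's rule then expresses $f$ as an $R$-linear combination of the $F_i$. So $g^e$ is an overconvergent function over each $M(R)$. These functions glue, since they are determined by their $q$-expansions.

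Thus $g^e\in\OO(X(v)\times S)=\OO(X(v))\langle T,T^{-1}\rangle$ for some $v>0$. Comparing coefficients of $T$ gives $g^e\in\OO(X(v))[[T]]$. By Lemma \ref{lem:eisenstein}, we may shrink $v$ so that also $\gamma\in\OO(X(v))[[T]]$. Let $g_0=q+\cdots$ and $\gamma_0$ be the values of $g$ and $\gamma$ at $T=0$. Since $f=g\exp(\gamma)E^k$, we can take
\[
y=g_0\exp(\gamma_0),\qquad H=(g/g_0)\exp(\gamma-\gamma_0).
\]
Indeed, $dy/y=d(g_0^e)/(eg_0^e)+d\gamma_0$, and $g/g_0=(g^e/g_0^e)^{1/e}$ lies in $1+TK_v[[T]]$ by the binomial series.
\end{proof}

\section{Residues on a supersingular annulus}

This section concerns only modular curves. We omit tame level structures from the notation.

\subsection{The $U_p$-correspondence}
We recall the theory of the canonical subgroup (\cite[\S3.10]{Kat73}, \cite[\S\S3--4]{Buz03}). Let $(A,C)$ be a supersingular point of $X$, and let $\eta\in(0,1]$ be the truncated valuation of the Hasse invariant of $A$. If $\eta\geq p/(p+1)$, then $\delta(A,C)=p/(p+1)$. Otherwise $\delta(A,C)=\eta$ when $C$ is the canonical subgroup, and $\delta(A,C)=1-\eta/p$ for the other $p$ subgroups. In all cases, the dual isogeny $\varphi:A/C\to A$ pulls back a N\'eron differential $\omega$ to a N\'eron differential times a scalar of valuation $\delta(A,C)$. It follows that $\delta(A/C,A[p]/C)=1-\delta(A,C)$. Since $t(A,C)=\Delta(A/C,\varphi^\ast\omega)/\Delta(A,\omega)$, it also follows that
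\begin{equation}\label{eq:valt}
v_p(t)=-12\,\delta\quad\text{on the supersingular locus.}
\end{equation}

The $U_p$-correspondence sends $x=(A,C)$ to the $p$ points $(A/C',A[p]/C')$ with $C'\neq C$. We call the passage from $x$ to one of them a \emph{step}. By the formulas above, steps change $\delta$ as follows.
\begin{enumerate}
\item[(i)] If $0\leq\delta\leq p/(p+1)$, then all $p$ steps lead to $\delta/p$. We call them \emph{contracting}.
\item[(ii)] If $p/(p+1)<\delta<1$, then one step leads to $1-p(1-\delta)$. We call it \emph{canonical}. The other $p-1$ steps lead to $1-\delta<1/(p+1)$. We call them \emph{reflecting}.
\end{enumerate}

\subsection{The units $u_a$}
Fix $v$ as in Proposition \ref{prop:factor}, an integer $m\geq1$, and an integer $j\geq m$ with $p^{m-j}\leq v$. Choose rational numbers $\delta^\pm$ with
\begin{equation}\label{eq:window}
1-\frac{1}{p^{m-1}(p+1)}<\delta^-<\delta^+<1-\frac{1}{p^m(p+1)}.
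\end{equation}
Starting from $\delta\in[\delta^-,\delta^+]$ one can take exactly $m$ consecutive canonical steps. They lead to the value $1-p^m(1-\delta)$, which lies strictly between $1/(p+1)$ and $p/(p+1)$.

Let $\tilde X$ be the connected compact modular curve of level $\Gamma_1(N')\cap\Gamma(p^j)$. For $a\in\ZZ/p^j$ and $0\leq i\leq j$, the map $\tau\mapsto(\tau+a)/p^i$ of the upper half plane induces a finite map $\phi_{a,i}:\tilde X\to X$. It preserves the cusp $\infty$ and depends only on $a$ modulo $p^i$. The map $\phi=\phi_{a,0}$ is the natural projection, which is \'etale away from the cusps. For $x\in\tilde X$, the sequences $\phi_{a,0}(x),\dots,\phi_{a,j}(x)$ are the $p^j$ ways of taking $j$ steps from $\phi(x)$.

Let $Y$ be the connected component of $\phi^{-1}(X(\delta^+))$ containing $\infty$. It is a smooth affinoid which is finite, flat and surjective over $X(\delta^+)$. By $q$-expansion, the fraction field $K$ of $\OO(Y)$ is a subfield of
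\[
\Omega=\Cp((q^{1/p^j})).
\]
For a $q$-series $F$, put $F_a=F(\zeta^aq^{1/p^j})$, where $\zeta=e^{2\pi i/p^j}$. On functions this is pullback by $\phi_{a,j}$.

\begin{lemma}\label{lem:image}
We have $\phi_{a,j}(Y)\subset X(v)$ for all $a$. In particular $F_a\in K$ for all $F\in K_v$.
\end{lemma}
\begin{proof}
A step from $\delta$ leads to at most $\psi(\delta)=\max\{\delta/p,\,1-p(1-\delta)\}$, and $\psi$ is increasing. By \eqref{eq:window} we have $\psi^m(\delta^+)<p/(p+1)$. Hence $\psi^j(\delta^+)<p^{m-j}\leq v$.
\end{proof}

Put $u_a=E_a/E$, and let $\ell_a=\log u_a\in\Omega$ be its formal logarithm. By \eqref{eq:EVE},
\begin{equation}\label{eq:ua}
u_a=\prod_{i=1}^j\frac{\phi_{a,i-1}^\ast t}{(\phi_{a,i}^\ast t)^p}.
\end{equation}
So $u_a$ is a rational function on $\tilde X$ with no zeros or poles away from the cusps.

\begin{prop}\label{prop:residue}
There is an integer $b$ with the following property. Put
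\[
r_a=\begin{cases}1-p^m&\text{if }a\equiv b\pmod{p^m},\\ 1&\text{otherwise.}\end{cases}
\]
If $c_a\in\Cp$ and $\sum_ac_a\ell_a\in K$, then $\sum_ac_ar_a=0$.
\end{prop}
\begin{proof}
Let $\mathcal{A}$ be the closed annulus $\delta^-\leq\delta\leq\delta^+$ inside one supersingular annulus of $X$, with its coordinate $z$. Let $Z$ be a connected component of the preimage of $\mathcal{A}$ in $Y$. It is finite \'etale over $\mathcal{A}$, of some degree $n\geq1$. Write $\delta_{a,i}=\delta\circ\phi_{a,i}$ and $\delta_0=\delta\circ\phi$.

At each point of $Z$ there is exactly one class $b$ modulo $p^m$ for which the first $m$ steps are canonical. If $a\equiv b$, the remaining steps are contracting. If $a\not\equiv b$, the sequence consists of $v_p(a-b)<m$ canonical steps, then one reflecting step, and then contracting steps. So $b$ is characterized by $\delta_{b,m}\geq1/(p+1)$. By \eqref{eq:valt}, these conditions divide $Z$ into finitely many disjoint affinoid subdomains. As $Z$ is connected, $b$ is constant on $Z$.

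By \eqref{eq:valt} and \eqref{eq:ua}, we have $v_p(u_a)=-12\sum_{i=1}^j(\delta_{a,i-1}-p\delta_{a,i})$ on $Z$. By (i) and (ii),
\[
\delta_{a,i-1}-p\delta_{a,i}=
\begin{cases}
(p+1)(\delta_{a,i-1}-\delta_{a,i})+1-p&\text{for a canonical step},\\
(p+1)\delta_{a,i-1}-p&\text{for a reflecting step},\\
0&\text{for a contracting step}.
\end{cases}
\]
The sum telescopes. Up to an additive constant, it equals $(p+1)\delta_0$ if $a\not\equiv b$, and $(p+1)(\delta_0-\delta_{b,m})$ if $a\equiv b$. Since $\delta_{b,m}=1-p^m(1-\delta_0)$, in both cases
\[
v_p(u_a)=-12(p+1)r_a\delta_0+\text{constant}\quad\text{on }Z.
\]
The norm $\mathrm{N}u_a$ from $Z$ to $\mathcal{A}$ is a unit on an annulus, so it is a monomial in $z$ times a function $1+\epsilon$ with $|\epsilon|<1$. The last formula shows that the monomial has degree $-12n(p+1)r_a$. This is also the residue of $d\log\mathrm{N}u_a$, that is, its coefficient of $dz/z$, because $\log(1+\epsilon)$ is analytic on $\mathcal{A}$.

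Now suppose that $\ell=\sum c_a\ell_a$ lies in $K$. The identity $d\ell=\sum c_a\,du_a/u_a$ holds for $q$-expansions, and hence on $Y$. The right side has no poles on $Z$, so neither does $\ell$. Taking traces from $Z$ to $\mathcal{A}$ gives $d(\operatorname{Tr}\ell)=\sum c_a\,d\log\mathrm{N}u_a$. An exact differential has residue zero, so $\sum c_ar_a=0$.
\end{proof}

\section{Logarithms vs.\ exponentials}

In this section $\Omega$ may be any field of characteristic zero with a derivation $x\mapsto x'$. Let $C$ be its field of constants, and let $K\supset C$ be a subfield stable under the derivation. Let $x_1,\dots,x_n\in\Omega^\times$ satisfy $x_a'/x_a\in K$. The two statements below follow from the Kolchin--Ostrowski theorem \cite{Kol68}. We include direct proofs; the second is in the spirit of \cite{Ax71}.

\begin{lemma}\label{lem:KO}
If $\ell\in\Omega$ is algebraic over $K(x_1,\dots,x_n)$ and $\ell'\in K$, then $\ell\in K$.
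\end{lemma}
\begin{proof}
Each field $F=K(x_1,\dots,x_i)$ is stable under the derivation. By descending induction on $i$, it suffices to show that $\ell\in F$ in the following two cases.

Suppose that $\ell$ is algebraic over $F$, with minimal equation $\ell^e+c\ell^{e-1}+\cdots=0$. Differentiating gives an equation over $F$ of smaller degree, in which $\ell^{e-1}$ has coefficient $e\ell'+c'$. This coefficient must vanish. So $e\ell+c\in C$, and $\ell\in F$.

Suppose that $\ell\in F(x)$, where $x$ is transcendental over $F$ and $x'/x\in F$. The $F$-automorphism $\sigma:x\mapsto2x$ of $F(x)$ commutes with the derivation, so $\sigma\ell-\ell\in C$. Expanding $\ell=\sum c_ix^i$ in $F((x))$, we get $(2^i-1)c_i=0$ for $i\neq0$. So $\ell\in F$.
\end{proof}

\begin{prop}\label{prop:derivation}
Let $\ell_1,\dots,\ell_n\in\Omega$ satisfy $\ell_a'\in K$. Let $r_1,\dots,r_n\in C$ be such that $\sum c_ar_a=0$ whenever $c_a\in C$ and $\sum c_a\ell_a\in K$. Then there is a derivation $\partial$ of $\Omega$ with
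\[
\partial K=0,\qquad\partial x_a=0,\qquad\partial\ell_a=r_a\qquad\text{for all }a.
\]
\end{prop}
\begin{proof}
Let $F=K(x_1,\dots,x_n)$. Let $W\subset\Omega^n$ be the $\Omega$-subspace of vectors $(\partial\ell_a)_a$, where $\partial$ runs over the derivations of $\Omega$ that kill $F$. For such a $\partial$, the commutator $x\mapsto(\partial x)'-\partial(x')$ is again a derivation that kills $F$, and it sends $\ell_a$ to $(\partial\ell_a)'$. So $W$ is stable under coordinatewise differentiation.

Consider the basis of $W$ in reduced echelon form. The derivative of a basis vector lies in $W$ and vanishes in every pivot position, so it is zero. Hence this basis lies in $C^n$, and $W$ is cut out by linear equations with coefficients in $C$.

Let $(c_a)\in C^n$ be such an equation. Then $\ell=\sum c_a\ell_a$ is killed by every derivation of $\Omega$ that kills $F$, so it is algebraic over $F$. By Lemma \ref{lem:KO} it lies in $K$, and so $\sum c_ar_a=0$. Therefore $(r_a)\in W$.
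\end{proof}

\section{Proof of Theorem \ref{main}}

By Proposition \ref{prop:reduction}, it remains to contradict the assumption $\alpha(0)=0$. Write $f=yHE^k$ as in Proposition \ref{prop:factor}, and put $s=k-k(0)\in T\Cp[[T]]$. Let $m\geq1$, and take $j$, $K\subset\Omega$, $\ell_a$, $b$ and $r_a$ as in \S4. Give $\Omega$ the derivation $d/dt$. It preserves $K$, and its field of constants is $\Cp$.

Put $x_a=y_a\exp(k(0)\ell_a)\in\Omega^\times$. Then in $\Omega[[T]]$ we have
\begin{equation}\label{eq:fa}
E^{-k}f_a=x_aH_a\exp(s\ell_a).
\end{equation}
By Lemma \ref{lem:image}, $H_a\in K[[T]]$ and $dy_a/y_a$ is meromorphic on $Y$. So is $d\ell_a=du_a/u_a$. Hence $\ell_a'$ and $x_a'/x_a$ lie in $K$. By Propositions \ref{prop:residue} and \ref{prop:derivation}, there is a derivation $\partial$ of $\Omega$ which kills $K$ and every $x_a$, and sends $\ell_a$ to $r_a$.

Let $\partial$ act on $\Omega[[T]]$ coefficientwise. This is a $\Cp[[T]]$-linear derivation. Since $s(0)=0$, each Taylor coefficient of $\exp(s\ell_a)$ is a polynomial in $\ell_a$ over $\Cp$. So \eqref{eq:fa} gives, without any continuity assumption on $\partial$,
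\[
\partial(E^{-k}f_a)=s\,r_a\,E^{-k}f_a.
\]
The relation $U^jf=\alpha^jf$ says that $\sum_af_a=p^j\alpha^jf$. Multiplying it by $E^{-k}$, applying $\partial$, and multiplying by $E^k$, we obtain
\begin{equation}\label{eq:key}
s\sum_ar_af_a\in\alpha^j\,\Omega[[T]].
\end{equation}

Now take the coefficient of $q^{1/p^m}$, which is a $\Cp[[T]]$-linear map $\Omega[[T]]\to\Cp[[T]]$. The coefficient of $q^{p^{j-m}}$ in $f$ is $\alpha^{j-m}$. So the coefficient of $q^{1/p^m}$ in $f_a$ is $\xi^a\alpha^{j-m}$, where $\xi=\zeta^{p^{j-m}}$ has order $p^m$. Moreover
\[
\sum_ar_a\xi^a=\sum_a\xi^a-p^m\sum_{a\equiv b\ (p^m)}\xi^a=-p^j\xi^b\neq0.
\]
Thus \eqref{eq:key} shows that $\alpha^j$ divides $s\alpha^{j-m}$ in $\Cp[[T]]$. As $\alpha$ is not identically zero, $\alpha^m$ divides $s$. This holds for every $m$, and $\alpha(0)=0$, so $s=0$.

Hence $\log(1+w)$ is constant on $D$. Differentiating, we see that $w$ is constant, and so is $\kappa$. By (C3), the values of $\alpha^{-1}$ on the circle $|T|=1$ are then zeros of a single nonzero entire function. They are bounded, so there are only finitely many of them. Therefore $\alpha$ takes some nonzero value at infinitely many points of $D$, and is a nonzero constant. This contradicts $\alpha(0)=0$ and proves the theorem. \qed

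\begin{thebibliography}{BuCa06}

\bibitem[Ax71]{Ax71}
J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971), 252--268.

\bibitem[Buz03]{Buz03}
K.~Buzzard, \emph{Analytic continuation of overconvergent eigenforms}, J. Amer. Math. Soc. \textbf{16} (2003), 29--55.

\bibitem[Buz07]{Buz07}
K.~Buzzard, \emph{Eigenvarieties}, in: $L$-functions and Galois representations, London Math. Soc. Lecture Note Ser. \textbf{320}, Cambridge Univ. Press, 2007, 59--120.

\bibitem[BuCa06]{BuCa06}
K.~Buzzard and F.~Calegari, \emph{The $2$-adic eigencurve is proper}, Doc. Math., Extra Vol. (2006), 211--232.

\bibitem[Cal08]{Cal08}
F.~Calegari, \emph{The Coleman--Mazur eigencurve is proper at integral weights}, Algebra Number Theory \textbf{2} (2008), 209--215.

\bibitem[Col97]{Col97}
R.~Coleman, \emph{$p$-adic Banach spaces and families of modular forms}, Invent. Math. \textbf{127} (1997), 417--479.

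\bibitem[CM98]{CM98}
R.~Coleman and B.~Mazur, \emph{The eigencurve}, in: Galois representations in arithmetic algebraic geometry, London Math. Soc. Lecture Note Ser. \textbf{254}, Cambridge Univ. Press, 1998, 1--113.

\bibitem[DL16]{DL16}
H.~Diao and R.~Liu, \emph{The eigencurve is proper}, Duke Math. J. \textbf{165} (2016), 1381--1395; arXiv:1401.4871.

\bibitem[Hat16]{Hat16}
S.~Hattori, \emph{On a properness of the Hilbert eigenvariety at integral weights: the case of quadratic residue fields}, arXiv:1601.00775.

\bibitem[Kat73]{Kat73}
N.~Katz, \emph{$p$-adic properties of modular schemes and modular forms}, in: Modular functions of one variable III, Lecture Notes in Math. \textbf{350}, Springer, 1973, 69--190.

\bibitem[Kol68]{Kol68}
E.~Kolchin, \emph{Algebraic groups and algebraic dependence}, Amer. J. Math. \textbf{90} (1968), 1151--1164.

\bibitem[Ser62]{Ser62}
J.-P.~Serre, \emph{Endomorphismes compl\`etement continus des espaces de Banach $p$-adiques}, Publ. Math. IH\'ES \textbf{12} (1962), 69--85.

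\bibitem[Ye20]{Ye20}
L.~Ye, \emph{A modular proof of the properness of the Coleman--Mazur eigencurve}, arXiv:2010.10705.

\bibitem[Zhu26]{Zhu26}
Y.~Zhu, \emph{Properness of the cuspidal Hilbert eigenvariety}, arXiv:2610.12605.

\end{thebibliography}
\end{document}
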